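# Analytic drift and smooth entropy for random walks on percolation clusters of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider simple random walk on an infinite cluster of Bernoulli bond percolation on a Cayley graph of a non-elementary hyperbolic group. Sakamoto proved that the drift, the asymptotic entropy and the dimension of harmonic measure are continuous on $(p_c,1]$, and asked about higher regularity. We prove that on all of $(p_c,1]$ the drift is real analytic, and the entropy and dimension are $C^\infty$. We also prove that the drift and entropy tend to zero at $p_c$.

## 1. Introduction

Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$. Fix a finite symmetric generating set $S\not\ni o$, with word metric $d$, and put $D=|S|$ and $|x|=d(o,x)$. Let $\omega$ be Bernoulli($p$) bond percolation on the Cayley graph and $K$ the cluster of $o$. Let $(X_n)$ be simple random walk on $K$ from $o$, with transition matrix $P_\omega$. For $p>p_c$ there are constants $\ell(p),h(p)>0$ such that, almost surely on $\{|K|=\infty\}$,
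$$
\frac{|X_n|}{n}\to \ell(p),\qquad -\frac1n\log P^n_\omega(o,X_n)\to h(p).
$$
See [BLS] and [S, §2.3]. By Sakamoto's dimension formula (see [S, (1.1)]), the harmonic measure has dimension $h(p)/(\varepsilon\ell(p))$ in a visual metric of parameter $\varepsilon$.

### Previous results

The best regularity result known to us in this generality is Sakamoto's theorem [S, Theorem 1.1] that $\ell$ and $h$ are continuous on $(p_c,1]$. Question 1.3 of [S] asks whether they are differentiable, smooth or analytic. For regular trees, Lyons, Pemantle and Peres [LPP] computed the drift explicitly.

Stronger regularity is known in two related settings. For walks with i.i.d. finitely supported increments on hyperbolic groups, Gouëzel [G] proved analyticity of drift and entropy in the step distribution, following work of Ledrappier and Mathieu. For percolation on $\mathbb Z^d$, Gu and Zhao [GZ] proved that the diffusivity is $C^\infty$ in the supercritical phase.

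### New results

**Theorem.** *For every Cayley graph of a non-elementary hyperbolic group:*

1. *The drift $\ell$ is real analytic on $(p_c,1]$. It extends holomorphically to a complex neighbourhood of this interval.*
2. *The entropy $h$, and hence the dimension of harmonic measure, is $C^\infty$ on $(p_c,1]$.*
3. *There is $C<\infty$ such that $\ell(p)+h(p)\le C(p-p_c)^{1/3}$ for all $p>p_c$. Thus $\ell$ and $h$, extended by zero, are continuous on $[0,1]$.*

Derivatives at $1$ are one-sided. In particular, all three quantities are smooth across the uniqueness threshold. The theorem answers Sakamoto's question completely for the drift, and answers its differentiability and smoothness parts for the entropy. We do not prove that $h$ is analytic, and we do not claim that the exponent $1/3$ is sharp.

### Method

Traps in the cluster prevent exponential estimates in time. We instead prove exponential estimates in the number of vertices visited (§3). These give exponentially accurate polynomial approximations for the drift (§4).

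For the entropy, we combine Fomin's identity with a surgery on the environment to show that increments of the expected Green distance converge faster than any power (§5). A switching argument bounds their derivatives in $p$ polynomially, after a truncation, and interpolation gives smoothness (§6).

The main percolation input is the following theorem of Hermon and Hutchcroft [HH], valid on every nonamenable transitive graph. For each $p>p_c$ there is $c_p>0$ such that
$$
\mathrm P_p(n\le |K|<\infty)\le e^{-c_pn}\qquad(n\ge1). \tag{1}
$$

## 2. Conventions

In §§3–6 we fix $I=[p_0,1]$ with $p_c<p_0<1$. All estimates are uniform over $p\in I$. Constants $c,C>0$ depend only on the graph and $p_0$, and may change from line to line.

We write $\mathrm P_p,\mathrm E_p$ for percolation, $P_x^\omega$ for the law of the walk from $x$ in $\omega$, and $\mathbb P_p,\mathbb E_p$ for the joint law of $\omega$ and the walk from $o$. A walk at an isolated vertex stays there. Put
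$$
\mathbb Q_p=\deg_\omega(o)\mathbf 1_{\{|K|=\infty\}}\mathbb P_p,\qquad \vartheta(p)=\mathbb Q_p[1],\qquad \theta_0=\mathrm P_{p_0}(|K|=\infty).
$$
Then $\vartheta\ge\theta_0>0$ on $I$. By reversibility, $\mathbb Q_p$ is *stationary*: it is invariant under $(\omega,(X_n))\mapsto(X_1^{-1}\omega,(X_1^{-1}X_{n+1}))$; see [S, §2.3].

The weight of a path $\gamma=(\gamma_0,\dots,\gamma_n)$ is $w_\omega(\gamma)=\prod_{i<n}\deg_\omega(\gamma_i)^{-1}$ if $\gamma$ is open, and $0$ otherwise. The Green function $G(x,y)=G_\omega(x,y)$ is the total weight of paths from $x$ to $y$. If $\{u,v\}$ is open, then
$$
G(u,y)\ge G(v,y)/D,\qquad G(y,u)\ge G(y,v)/D. \tag{2}
$$

Extend the Gromov product $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ to $x,y\in\Gamma\cup\partial\Gamma$ by taking the supremum of lower limits along approximating sequences. Fix an integer $\delta\ge1$ such that
$$
(x|y)_z\ge\min\{(x|v)_z,(v|y)_z\}-\delta\qquad(x,y,v\in\Gamma\cup\partial\Gamma,\ z\in\Gamma). \tag{3}
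$$
If $x\in\Gamma$ and $y_n\to\zeta\in\partial\Gamma$, all limit points of $(x|y_n)_z$ lie in $[(x|\zeta)_z-\delta,(x|\zeta)_z]$. By (3) and repeated bisection, a path $\gamma$ of length at most $n$ from $x$ to $y$ satisfies
$$
d(z,\gamma)\le (x|y)_z+\delta\lceil\log_2n\rceil+1. \tag{4}
$$
Finally, there is an integer $\rho_0$ such that
$$
\text{for all }x,y\in\Gamma\text{ there is }f\in B(o,\rho_0)\text{ with }(fx|y)_o\le\rho_0. \tag{5}
$$
Otherwise compactness would give $\zeta,\zeta'\in\partial\Gamma$ with $f\zeta=\zeta'$ for all $f\in\Gamma$. This is impossible because $\Gamma$ fixes no boundary point.

## 3. Exponential estimates in the range

Let $\mathcal R_t=|\{X_0,\dots,X_t\}|$ and $\tau_m=\inf\{t:\mathcal R_t=m\}$. For a vertex set $A$, let $\partial_\omega A$ be the set of open edges leaving $A$. Call $A$ *$\omega$-connected* if the open edges inside it connect it. Given $\alpha>0$, set
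$$
b(\omega)=\sup\{|A|: o\in A,\ A\text{ finite and }\omega\text{-connected},\ |\partial_\omega A|\le\alpha|A|\},
$$
with $\sup\emptyset=0$. The next lemma is a uniform form of anchored expansion. Its deduction from (1) is Pete's argument [CP, Appendix], also used in [HH].

**Lemma 1.** *For some $\alpha>0$, we have $\mathrm P_p(b\ge m)\le Ce^{-cm}$.*

*Proof.* For $A\ni o$ of size $n$, let $E_A$ be the event that $A$ is $\omega$-connected and $|\partial_\omega A|\le\alpha n$. For $q\in[p_0,1)$,
$$
\mathrm P_q(E_A)\le \mathrm P_q(K=A)\sum_{j\le\alpha n}\binom{Dn}{j}(1-q)^{-j}.
$$
By (1), the sum over $A$ is exponentially small in $n$ if $\alpha=\alpha(q)$ is small. Since $E_A$ depends on at most $Dn$ edges,
$$
\mathrm P_p(E_A)\le\max\Big\{\frac pq,\frac{1-p}{1-q}\Big\}^{Dn}\mathrm P_q(E_A).
$$
So the exponential bound is uniform near $q$.

Let $\iota>0$ be the edge isoperimetric constant of the Cayley graph. There are at most $(eD)^n$ connected sets of size $n$ containing $o$. For $\alpha\le\iota/2$, the sum over $A$ is therefore at most $(eD)^n2^{Dn}(1-p)^{\iota n/2}$. This gives a uniform exponential bound near $p=1$. Conclude by compactness of $I$. ∎

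Fix this $\alpha$.

**Lemma 2.** *If $m>b(\omega)$, then for every $y\in\Gamma$,*
$$
P_o^\omega(X_t=y\text{ for some }t\ge\tau_m)\le Ce^{-cm}.
$$

*Proof.* If $K$ is finite, then $b\ge|K|$ and $\tau_m=\infty$. So let $K$ be infinite. We use Virág's decomposition into islands and oceans [V].

For finite $A\subset K$, put $\Delta(A)=\frac\alpha2|A|-|\partial_\omega A|$. This function is supermodular. Call $A$ a *core* if $\Delta(A')<\Delta(A)$ for all $A'\subsetneq A$. If $A$ is a core, then $\Delta(F\cup A)\ge\Delta(F)$ for every finite $F$, strictly unless $A\subset F$. It follows that finite unions of cores are cores. Let $O\subset K$ be the complement of the union of all cores.

*The set $O$ expands.* Let $F\subset O$ be finite, and choose a core $A$ containing all $\omega$-neighbours of $F$ outside $O$. An inclusion-minimal maximizer of $\Delta$ among subsets of $A\cup F$ is a core, so it lies in $A$. Thus $\Delta(A\cup F)\le\Delta(A)$. Hence at least $\alpha|F|/2$ open edges join $F$ to $O\setminus F$.

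*The set $O$ is dense.* Let $W\ni o$ be finite and $\omega$-connected, with $|W|>b$. Choose a core containing $W\setminus O$, and let $A$ be the union of its $\omega$-components that meet $W$. Each component of a core has positive $\Delta$, so
$$
\alpha|W\cup A|<|\partial_\omega(W\cup A)|\le\tfrac\alpha2|A|+D|W\cap O|.
$$
Therefore $|W\cap O|\ge\alpha|W|/(2D)$. The walk thus visits $O$ infinitely often, and at least $\alpha m/(2D)$ times by time $\tau_m$.

Let $Q$ be the transition matrix of the walk observed on $O$. It is reversible for $\deg_\omega$ and has Cheeger constant at least $\alpha/(2D)$. Cheeger's inequality [LP, Chapter 6] gives $Q^i(u,v)\le\sqrt D\lambda^i$, where $\lambda=\lambda(\alpha,D)<1$. Reversing paths gives
$$
\sum_{v\in O}P_v^\omega(\text{visit }y\text{ before returning to }O)\le D.
$$
So the probability of visiting $y$ at or after the $i$-th visit to $O$, but before the next, is at most $D^{3/2}\lambda^{i-1}$. Sum over $i\ge\alpha m/(2D)$. ∎

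**Corollary 3.** *There is $\kappa\in(0,1)$ such that the following hold.*

- (a) *$\mathbb P_p(X\text{ visits }y)\le Ce^{-c|y|}$.*
- (b) *The event $\mathcal L_m=\{|X_t|>\kappa\mathcal R_t\text{ for all }t\ge\tau_m\}$ satisfies $\mathbb P_p(\mathcal L_m^c)\le Ce^{-cm}$.*
- (c) *$\mathbb P_p(|K|=\infty,\ |X_t|\le\kappa t^{1/4})\le Ce^{-ct^{1/4}}$. Consequently, for $r\ge1$,*
$$
\mathrm E_p\Big[\mathbf 1_{\{|K|=\infty\}}\sum_{|x|\le r}G(o,x)\Big]\le Cr^4. \tag{6}
$$
- (d) *$\mathrm P_p(|K|=\infty,\ G(o,o)>u)\le Ce^{-cu^{1/3}}$.*

*Proof.* For (a), use Lemmas 1 and 2 with $m=|y|$. For (b), those lemmas give the bound
$$
\sum_{j\ge m}\big(\mathrm P_p(b\ge j)+CD^{\kappa j+1}e^{-cj}\big),
$$
which suffices for small $\kappa$.

In an infinite cluster, the expected exit time from a set of $j$ vertices is at most $Dj^2$. Indeed, each vertex has effective resistance at most $j$ to the complement, so it receives at most $Dj$ visits in expectation before the exit. Thus, from any starting point, the expected time to see $m$ vertices is at most $Dm^3$. The Markov property gives
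$$
P_o^\omega(\tau_m>t)\le2^{-\lfloor t/(2Dm^3)\rfloor}.
$$
Taking $m=\lceil t^{1/4}\rceil$ and using (b) proves (c).

For (d), take $m=b+C$ so that the bound in Lemma 2 is at most $1/2$. Then the walk is transient and $G(o,o)\le Dm^3+G(o,o)/2$. Apply Lemma 1. ∎

**Lemma 4.** *For all sufficiently large $m$, any path from $o$ with $|X_s|>\kappa\mathcal R_s$ for $\tau_m\le s\le t$, where $t\ge\tau_m$, satisfies $(X_{\tau_m}|X_t)_o\ge\kappa m/2$.*

*Proof.* The case $t=\tau_m$ is clear. Put $t_i=\tau_{2^im}\wedge t$. If $t_i<t$, the loop-erasure of the segment from $t_i$ to $t_{i+1}$ has length at most $2^{i+1}m$ and avoids $B(o,\kappa2^im)$. Apply (4) to each segment and then iterate (3). This gives
$$
(X_{\tau_m}|X_t)_o\ge\inf_{i\ge0}\big\{\kappa2^im-\delta\lceil\log_2(2^{i+1}m)\rceil-1-(i+1)\delta\big\}\ge\kappa m/2. \qquad∎
$$

In particular, on $\{|K|=\infty\}$ the walk converges almost surely to a point $X_\infty\in\partial\Gamma$.

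**Lemma 5.** *Uniformly in $v\in\Gamma$, we have $\mathbb P_p((v|X_t)_o\ge u\text{ for some }t)\le Ce^{-cu}$.*

*Proof.* We may take $u$ to be a large integer with $u\le|v|$. Let $v'$ be at distance $u$ from $o$ on a geodesic to $v$, and put $m=\lceil2u/\kappa\rceil$. Suppose that $\mathcal L_m$ holds and $(v|X_t)_o\ge u$.

By Lemma 4 and (3), the point $y=X_{t\wedge\tau_m}$ has $(v'|y)_o\ge u-2\delta$, that is, $(o|y)_{v'}\le2\delta$. The range contains a path of length at most $m$ from $o$ to $y$. By (4), the walk visits $B(v',C\log u)$. This ball has at most $u^C$ vertices, all at distance at least $u/2$ from $o$. Apply Corollary 3(a),(b). ∎

## 4. Analyticity of the drift

### 4.1 An averaged Busemann cocycle

A boundary point need not determine a unique horofunction. We average over all its horofunctions, and show that the average can typically be computed from finite information.

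Let $H(\zeta)$ be the nonempty set of pointwise limits of $d(\cdot,y_n)-|y_n|$ with $y_n\to\zeta$. For each $g\in\Gamma$, the map $\xi\mapsto\xi(g\,\cdot)-\xi(g)$ is a bijection from $H(\zeta)$ to $H(g^{-1}\zeta)$. When $H(\zeta)$ is finite, let $\beta_\zeta$ be the average of its elements. Then
$$
\beta_\zeta(xy)=\beta_\zeta(x)+\beta_{x^{-1}\zeta}(y). \tag{7}
$$
In fact $H(\zeta)$ is always finite [CoP], but we prove the case we need.

By hyperbolicity, there is $\rho$ such that every geodesic from $x$ to $y$ with $(x|y)_g\le\rho_0+2\delta$ meets $B(g,\rho)$. Let $V(\zeta)$ be the set of restrictions to $B(o,\rho)$ of elements of $H(\zeta)$. These restrictions are integer-valued, $1$-Lipschitz and zero at $o$, so they belong to a fixed finite set.

A diagonal argument shows that the relation $\xi\in H(\zeta)$ is closed. By compactness, $V(\zeta')\subset V(\zeta)$ for all $\zeta'$ near $\zeta$. Choosing $\zeta$ to minimize $|V(\zeta)|$, we obtain a nonempty open set $\mathcal U\subset\partial\Gamma$ on which $V(\cdot)$ equals a constant set $V$.

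Call $g\in\Gamma$ a *marker* of $\zeta$ if
$$
g^{-1}\zeta\in\mathcal U\quad\text{and}\quad(o|\zeta)_g\le\rho_0+\delta.
$$

**Lemma 6.** *There is a function $\Psi:\Gamma\times S\to[-1,1]$ with the following property. If $\zeta$ has infinitely many markers, then $H(\zeta)$ is finite, and $\beta_\zeta(s)=\Psi(g,s)$ for every marker $g$ of $\zeta$ and every $s\in S$.*

*Proof.* For a marker $g$, the map
$$
\xi\longmapsto f=\big(\xi(g\,\cdot)-\xi(g)\big)\big|_{B(o,\rho)} \tag{8}
$$
sends $H(\zeta)$ onto $V$. Suppose $(x|\zeta)_g\le\rho_0+2\delta$ and $y_n\to\zeta$. Geodesics from $x$ and from $o$ to $y_n$ eventually meet $B(g,\rho)$. Hence
$$
\xi(x)=\min_{|v|\le\rho}\{d(x,gv)+f(v)\}-\min_{|v|\le\rho}\{d(o,gv)+f(v)\}. \tag{9}
$$
The hypothesis on $x$ holds for every $x\in S$. It also holds for any fixed $x$ once $|g|$ is large, by (3) and $(o|x)_g\ge|g|-|x|$.

Any finite subset of $H(\zeta)$ is therefore mapped injectively by (8) for a sufficiently distant marker. So $|H(\zeta)|\le|V|$, and (8) is a bijection for every marker. Define $\Psi(g,s)$ as the average over $f\in V$ of the right side of (9) at $x=s$. ∎

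### 4.2 Markers occur quickly

**Proposition 7.** *There is a constant $L_0$ with the following property. Call $g$ a strong marker of $\zeta$ if it is a marker of every $\zeta'$ with $(\zeta'|\zeta)_g\ge L_0$. Then, for all integers $j,r\ge1$,*
$$
\mathbb P_p\big(|K|=\infty,\ X_\infty\text{ has no strong marker }g\text{ with }j\le|g|\le j+r\big)\le Ce^{-cr}.
$$

*Proof.* We make repeated trials in unexplored parts of the environment, as in the regeneration arguments of [SZ].

**Step 1: a height function.** Let $S_n$ be the sphere of radius $n$ about $o$. Define
$$
\operatorname{ht}(x)=\lim_{n\to\infty}\big(n-d(x,S_n)\big).
$$
The sequence is nonincreasing for $n\ge|x|$ and is at most $|x|$. By (5), there are arbitrarily distant $y$ with $(o|y)_g\le\rho_0$ for some $g\in B(x,\rho_0)$. Such $y$ satisfy $|y|-d(x,y)\ge|x|-4\rho_0$. Thus
$$
|x|-4\rho_0\le\operatorname{ht}(x)\le|x|.
$$
The height is integer-valued and $1$-Lipschitz. Every vertex has a neighbour of height one greater, since some neighbour is closer to $S_n$ for infinitely many $n$.

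**Step 2: escaping paths.** Choose $u$ so that the probability in Lemma 5 is at most $\theta_0/4$. Then choose $m_0$ so large that Lemma 4 applies, $\kappa m_0/2>u+\delta$, and $\mathbb P_p(\mathcal L_{m_0}^c)\le\theta_0/4$.

Call a finite or infinite path $Y$ from $z$ *escaping* if
$$
(o|Y_t)_z\le u\quad\text{for }t\le\tau_{m_0}(Y),\qquad d(z,Y_t)>\kappa\mathcal R_t(Y)\quad\text{for }t\ge\tau_{m_0}(Y).
$$
By Lemma 4 and (3), every vertex $y$ of such a path has $(o|y)_z\le u+\delta$. By translation invariance, with probability at least $\theta_0/2$ the cluster of $z$ is infinite and the walk from $z$ is escaping.

Choose $g_*$ far along a geodesic ray from $o$ to a point of $\mathcal U$, and put $L_0=|g_*|$. We may arrange that $L_0-u-3\delta>\rho_0+\delta$, and that $(\zeta|g_*)_o\ge L_0-u-3\delta$ implies $\zeta\in\mathcal U$.

**Step 3: a path that creates a marker.** Let $\operatorname{ht}(x)=j$. From $x$, take $6\rho_0+\delta+1$ steps, each increasing the height, to a vertex $x'$. By (5), choose $g\in B(x',\rho_0)$ so that $z=gg_*$ satisfies $(o|z)_g\le\rho_0$. Continue along geodesics from $x'$ to $g$ and from $g$ to $z$. Call the whole path $\pi$. Its length is at most a constant $L$, and $j\le|g|\le j+C$.

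Every $y$ with $(o|y)_g\le\rho_0+\delta$ has height greater than $j$, because $|y|\ge|g|-(o|y)_g$. This applies to the geodesic from $g$ to $z$. So all vertices of $\pi$ after $x$ have height greater than $j$.

Let $y$ lie on an escaping path from $z$. Since $(o|g)_z\ge L_0-\rho_0>u+2\delta$, (3) gives $(g|y)_z\le u+2\delta$. Equivalently,
$$
(y|z)_g\ge L_0-u-2\delta.
$$
Another use of (3) gives $(o|y)_g\le\rho_0+\delta$, so $\operatorname{ht}(y)>j$.

If the escaping path converges to $\zeta$, then $(\zeta'|\zeta)_g\ge L_0$ implies $(\zeta'|z)_g\ge L_0-u-3\delta$. By the choice of $g_*$ and (3), $g$ is a marker of $\zeta'$. Hence $g$ is a strong marker of $\zeta$.

**Step 4: one trial.** The trial at level $j$ starts when the walk first reaches height $j$, say at $x$. It *succeeds* if the walk then follows $\pi$ and its remaining path from $z$ is escaping. Otherwise it *fails*, at the first time one of these requirements is violated.

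Condition on the trajectory up to the start of the trial. Its weight depends only on edges with an endpoint of height less than $j$. The other edges, which we call *fresh*, are still independent Bernoulli($p$). All edges of $\pi$, and all edges incident to escaping paths from $z$, are fresh. The conditional probability of success is therefore at least
$$
(p_0/D)^L\,\mathrm E_p\big[P_z^{\omega\cup\pi}(\text{the walk is escaping})\big]. \tag{10}
$$
By Step 2, (6) and Markov's inequality, there is a constant $C_1$ such that the following has probability at least $\theta_0/4$: the $\omega$-cluster of $z$ is infinite, and the walk from $z$ is escaping and visits $\pi$ at most $C_1$ times. Opening $\pi$ reduces the probability of any set of such trajectories by a factor of at most $D^{C_1}$. So (10) is bounded below by a positive constant.

On failure, let $j+W$ be one more than the greatest height reached so far. If $W\ge L+m$ with $m>m_0$, then the path from $z$ has violated the second escaping condition with range at least $m$. Before its last step that path is escaping, so its weight depends only on fresh edges. The conditional probability of this event is thus at most $\mathbb P_p(\mathcal L_m^c)\le Ce^{-cm}$. Hence there are constants $\lambda,c_1>0$ such that
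$$
\mathbb E_p[e^{\lambda W};\text{ failure}\mid\text{past}]\le1-c_1.
$$

**Step 5: iteration.** Start at level $j_0=j$. After a failure at level $j_i$, use level $j_{i+1}=j_i+W$. Then
$$
\mathbb E_p\big[e^{\lambda(j_i-j)};\text{ the first }i\text{ trials occur and fail}\big]\le(1-c_1)^i.
$$
On $\{|K|=\infty\}$ every level is reached, so almost surely some trial succeeds. The probability that the first success has level greater than $j+r$ is at most $e^{-\lambda r}/c_1$. Step 3 completes the proof. ∎

### 4.3 Proof of part 1

By Proposition 7, $X_\infty$ has infinitely many markers almost surely on $\{|K|=\infty\}$. So $\beta_{X_\infty}$ is defined.

Applying (4) on the time intervals $[2^in,2^{i+1}n]$, as in Lemma 4, gives $(X_n|X_\infty)_o\ge\ell(p)n-o(n)$. Every $\xi\in H(X_\infty)$ satisfies
$$
-|X_n|\le\xi(X_n)\le|X_n|-2(X_n|X_\infty)_o+2\delta.
$$
Thus $\beta_{X_\infty}(X_n)/n\to-\ell(p)$. By (7), stationarity and bounded convergence, we obtain the Furstenberg-type formula (compare [S, Theorem 4.1])
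$$
\vartheta(p)\ell(p)=-\mathbb Q_p[\beta_{X_\infty}(X_1)]. \tag{11}
$$

Fix an enumeration of $\Gamma$. Given $m$ and $y$, let $g$ be the first element that is a marker of every $\zeta$ with $(\zeta|y)_o\ge\kappa m/2$. Put $\Phi_m(s,y)=\Psi(g,s)$, or $0$ if there is no such $g$. For $m\ge2$, define
$$
q_m(p)=-\mathbb E_p\big[\deg_\omega(o)\,\Phi_m(X_1,X_{\tau_m});\ \tau_m<\infty\big].
$$
Group the trajectories by their range at time $\tau_m$. There are finitely many possible ranges, and the contribution of each depends on at most $Dm$ edges. Hence $q_m$ is a polynomial of degree at most $Dm$.

Suppose that $K$ is infinite, $\mathcal L_m$ holds, and $X_\infty$ has a strong marker $g$ with $|g|\le\kappa m/4$. Lemma 4 gives $(X_{\tau_m}|X_\infty)_o\ge\kappa m/2$. For large $m$, every $\zeta$ with $(\zeta|X_{\tau_m})_o\ge\kappa m/2$ then has
$$
(\zeta|X_\infty)_g\ge\kappa m/4-\delta\ge L_0.
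$$
So the definition of $\Phi_m(\cdot,X_{\tau_m})$ does select an element, and that element is a marker of $X_\infty$. By Lemma 6, $\Phi_m(X_1,X_{\tau_m})=\beta_{X_\infty}(X_1)$.

Finite clusters contribute at most $D\,\mathrm P_p(b\ge m)$ to $|q_m|$. Lemma 1, Corollary 3(b), Proposition 7 and (11) now give
$$
\sup_I|q_m-\vartheta\ell|\le Ce^{-cm}.
$$

By Bernstein's inequality, for each $\eta>0$ there is a complex neighbourhood of $I$ on which every polynomial $q$ is bounded by $e^{\eta\deg q}\sup_I|q|$. Taking $\eta<c/D$ shows that $\sum_m(q_{m+1}-q_m)$ converges uniformly there. Thus $\vartheta\ell$ extends holomorphically to a neighbourhood of $I$.

The same argument with $\Phi_m=-1$ applies to $\vartheta$. Since $\vartheta>0$ on $I$ and $p_0>p_c$ was arbitrary, part 1 follows. ∎

## 5. A rate of convergence for the entropy

Define
$$
f_n(p)=-\mathbb Q_p[\log G(o,X_n)].
$$
As for walks with i.i.d. increments [BHM], the entropy is the speed in the Green distance. Indeed, $G\ge P_\omega^n$, and Jensen's inequality with (6) gives, for $n\ge2$,
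$$
0\le\mathbb Q_p\Big[\log\frac{G(o,X_n)}{P^n_\omega(o,X_n)}\Big]\le C\log n.
$$
Since $P_\omega^n(o,X_n)\ge D^{-n}$, bounded convergence yields $f_n/n\to\vartheta h$. This section proves the following rate.

**Proposition 8.** *There is $a'>0$ such that $\sup_I|f_{n+1}-f_n-\vartheta h|\le Ce^{-cn^{a'}}$.*

### 5.1 Bridges and loop-erasures

For $u,v$ in the same transient cluster, a *bridge* from $u$ to $v$ is a random path with law $w_\omega(\gamma)/G(u,v)$. It is a killed Markov chain with transition probabilities $P_\omega(z,z')G(z',v)/G(z,v)$. By (2), these are at least $D^{-2}$ along open edges.

For $x\in\Gamma$, $s\in S$ and $y\in xS$, let $\mathcal A(s,x,y)$ be the increasing event that $K$ is infinite, $x\in K$, and the edges $\{o,s\}$ and $\{x,y\}$ are open. On this event take independent bridges $\gamma_1$ from $o$ to $x$ and $\gamma_2$ from $s$ to $y$. Let $\eta_1,\eta_2$ be their chronological loop-erasures, and put
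$$
N(s,x,y)=\Pr(\eta_1\cap\gamma_2=\emptyset\mid\omega).
$$
Fomin's identity [F, Theorem 6.1] for two paths states that
$$
\begin{aligned}
&G(o,x)G(s,y)-G(o,y)G(s,x)\\
&\qquad=G(o,x)G(s,y)N(s,x,y)-G(o,y)G(s,x)N(s,y,x).
\end{aligned}
$$
The four Green functions are comparable by (2). Therefore
$$
\Big|\log\frac{G(o,x)G(s,y)}{G(o,y)G(s,x)}\Big|\le C\big(N(s,x,y)+N(s,y,x)\big). \tag{12}
$$

Let $\lambda_\omega(\eta)$ be the total weight of paths with loop-erasure $\eta$.

**Lemma 9.** *Let $\omega'$ be obtained from $\omega$ by opening edges with both endpoints in a finite set $U$. Suppose that $K$ is transient and $G_\omega(u,u)\le\Lambda$ for all $u\in U\cap K$, where $\Lambda\ge1$. Then every open self-avoiding path $\eta$ in $K$ satisfies*
$$
\lambda_\omega(\eta)\le(D\Lambda)^{|U|}\lambda_{\omega'}(\eta).
$$

*Proof.* Write $G^{\setminus A}$ for the total weight of paths avoiding $A$. The standard loop-erasure formula [LL, Chapter 9] is $\lambda_\omega(\eta)=w_\omega(\eta)F_\omega(\eta)$, where
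$$
F_\omega(\{v_1,\dots,v_n\})=\prod_{i=1}^nG_\omega^{\setminus\{v_1,\dots,v_{i-1}\}}(v_i,v_i)
$$
does not depend on the order of the vertices.

All factors are at least $1$, so $F_\omega(\eta)\le F_\omega(\eta\cup(U\cap K))$. In the latter product, list $U\cap K$ first. These vertices contribute at most $\Lambda^{|U|}$. The remaining factors count loops avoiding $U$, whose weights are unchanged in $\omega'$. Their product is thus at most $F_{\omega'}(\eta)$. Finally, $w_\omega(\eta)\le D^{|U|}w_{\omega'}(\eta)$. ∎

Given an integer $R$ and a vertex $x$ with $|x|=r$, fix a geodesic from $o$ to $x$. Let $z_j$ be its vertex at distance $3Rj$ from $o$, for $1\le j\le M:=\lfloor r/(3R)\rfloor-1$. The balls $B_j=B(z_j,R)$ are disjoint and contain neither $o$ nor $x$.

**Lemma 10.** *One can fix $R$ so that, for all large $r$, every path from $o$ to $x$ of length at most $r/\kappa+2$ meets at least $3M/4$ of the balls $B_j$.*

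*Proof.* Let $u$ and $v$ be the first vertices of the path at which $(\cdot|x)_o$ is at least $3Rj-R$ and at least $3Rj+R$, respectively. The subpaths from $u$ to $v$ for different $j$ do not overlap in time.

Put $t=(u|x)_o\le3Rj-R+1$. For large $R$, (3) gives
$$
(u|v)_o\le t+\delta,\qquad(u|z_j)_o\ge t-\delta,\qquad(v|z_j)_o\ge|z_j|-\delta.
$$
Hence
$$
(u|v)_{z_j}=|z_j|+(u|v)_o-(u|z_j)_o-(v|z_j)_o\le3\delta.
$$
If the subpath avoids $B_j$, then by (4) its length is at least $2^{(R-1)/\delta-4}$. So at most $(r/\kappa+2)2^{4-(R-1)/\delta}$ balls are missed. This is at most $M/4$ when $R$, and then $r$, are large. ∎

### 5.2 Two bridges rarely avoid each other

Put $\nu=|B(o,R)|$ and $a=1/(8\nu)$.

**Lemma 11.** *For $r\ge1$,*
$$
\sum_{|x|=r}\ \sum_{s\in S,\ y\in xS}\mathrm E_p\big[\mathbf 1_{\mathcal A(s,x,y)}\,G(o,x)\,N(s,x,y)\big]\le Ce^{-cr^{a/3}}.
$$

*Proof.* We may assume $r$ is large. Let $\mu$ be the measure obtained by summing $\mathbf 1_{\mathcal A}G(o,x)\,\mathrm P_p(d\omega)$ over $(s,x,y)$ with $|x|=r$, and then sampling the two bridges. Its mass is at most $Cr^4$ by (6). We must bound $\mu(\eta_1\cap\gamma_2=\emptyset)$.

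**Step 1: exceptional events.** The marginal of $(\omega,\gamma_1)$ under $\mu$ is at most
$$
D^2\sum_t\mathbb P_p\big((\omega,(X_0,\dots,X_t))\in\cdot\,,\ |K|=\infty,\ |X_t|=r\big).
$$
By Corollary 3(c), the times $t>(r/\kappa)^4$ contribute at most $Ce^{-cr}$. By Corollary 3(b), the event that $\gamma_1$ has at least $r/\kappa$ distinct vertices then has mass at most $Ce^{-cr}$. The same holds for $\gamma_2$. Indeed, after adding the edges $\{o,s\}$ and $\{y,x\}$, its law is at most $D^4$ times that of $\gamma_1$.

Call $(\omega,x)$ *good* if $G(u,u)\le r^a$ for all $u\in K\cap\bigcup_jB_j$. When $t\le(r/\kappa)^4$, (4) puts every vertex of these balls within distance $C\log r$ of one of $X_0,\dots,X_t$. Stationarity, Corollary 3(d) and a union bound give
$$
\mu(\text{not good})\le Ce^{-cr}+Cr^Ce^{-cr^{a/3}}.
$$

Let $\mathcal S$ be the set of $j$ such that both $\eta_1$ and $\eta_2$ meet $B_j$. By Lemma 10, $|\mathcal S|\ge M/2$ outside the exceptional events above.

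**Step 2: open balls force an intersection.** Let $\mathcal O(\omega)$ be the set of $j$ such that all edges inside $B_j$ are open. Put $k=\lfloor\sqrt r\rfloor$.

Condition on $\omega$ and $\eta_1$. Whenever $\gamma_2$ first enters one of these open balls that meets $\eta_1$, it has probability at least $D^{-4R}$ of reaching $\eta_1$ before leaving the ball. Therefore
$$
\mu\big(\eta_1\cap\gamma_2=\emptyset,\ |\mathcal S\cap\mathcal O|>k\big)\le Cr^4(1-D^{-4R})^k.
$$

**Step 3: many shared balls are open.** It remains to bound the mass of
$$
\mathcal E=\{\text{good},\ |\mathcal S|\ge M/2,\ |\mathcal S\cap\mathcal O|\le k\}.
$$
Fix $(s,x,y)$. For each $k$-element set $J\subset\{1,\dots,M\}$, define on $\mathcal A$
$$
\begin{aligned}
N_J(\omega)&=\Pr(J\subset\mathcal S,\ |\mathcal S\cap\mathcal O|\le k\mid\omega),\\
N'_J(\omega)&=\Pr(J\subset\mathcal S\cap\mathcal O,\ |\mathcal S\cap\mathcal O|\le2k\mid\omega).
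\end{aligned}
$$
Write $\operatorname{Av}_J$ for the uniform average over $J$. Since $k\le M/4$, a set of size at least $M/2$ contains at least a fraction $4^{-k}$ of the sets $J$. Hence
$$
\Pr(\mathcal E\mid\omega)\le4^k\,\mathbf 1_{\rm good}\operatorname{Av}_JN_J. \tag{13}
$$
On the other hand, $\sum_JN'_J\le\binom{2k}k\le4^k$. By Cauchy–Schwarz,
$$
\operatorname{Av}_J\sqrt{N'_J}\le2^k\binom Mk^{-1/2}\le(Cr^{-1/4})^k. \tag{14}
$$

Let $\omega^J$ be obtained by opening all edges inside each $B_j$, $j\in J$. Then $\mathcal O(\omega^J)=\mathcal O(\omega)\cup J$. So each pair $(\eta_1,\eta_2)$ counted by $N_J(\omega)$ is counted by $N'_J(\omega^J)$.

Put $Y(\omega)=\sqrt{G(o,x)G(s,y)}$, which is within a factor $D$ of $G(o,x)$ on $\mathcal A$. The probability of a pair $(\eta_1,\eta_2)$ is $\lambda_\omega(\eta_1)\lambda_\omega(\eta_2)/Y(\omega)^2$. For good $\omega\in\mathcal A$, Lemma 9 therefore gives
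$$
Y(\omega)^2N_J(\omega)\le(Dr^a)^{2k\nu}\,Y(\omega^J)^2N'_J(\omega^J).
$$
Take square roots and use $N_J\le\sqrt{N_J}$ to obtain
$$
Y(\omega)N_J(\omega)\le(Cr^{1/8})^k\,Y(\omega^J)\sqrt{N'_J(\omega^J)}.
$$
The square root leaves one power of $Y$ on each side, so we never need to compare $Y(\omega)$ with $Y(\omega^J)$.

Every nonnegative function $F$ satisfies $\mathrm E_pF(\omega^J)\le p_0^{-kD\nu}\mathrm E_pF(\omega)$. Since $\mathcal A$ is increasing,
$$
\mathrm E_p\big[\mathbf 1_{\mathcal A}\mathbf 1_{\rm good}\,G(o,x)N_J\big]\le(Cr^{1/8})^k\,\mathrm E_p\Big[\mathbf 1_{\mathcal A}\,G(o,x)\sqrt{N'_J}\Big].
$$
Average over $J$, use (13) and (14), and sum over $(s,x,y)$. This gives $\mu(\mathcal E)\le Cr^4(Cr^{-1/8})^k$, which completes the proof. ∎

*Proof of Proposition 8.* By stationarity,
$$
f_{n+1}-2f_n+f_{n-1}=\mathbb Q_p\Big[\log\frac{G(o,X_n)G(X_1,X_{n+1})}{G(o,X_{n+1})G(X_1,X_n)}\Big].
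$$
Apply (12). In $\mathbb Q_p[N(X_1,X_n,X_{n+1})]$, the event $|X_n|\le\kappa n^{1/4}$ contributes at most $Ce^{-cn^{1/4}}$. For the rest, use $P_\omega^n(o,x)\le G(o,x)$ and sum Lemma 11 over $r>\kappa n^{1/4}$. Treat $\mathbb Q_p[N(X_1,X_{n+1},X_n)]$ in the same way, with $x=X_{n+1}$.

The second differences are thus at most $Ce^{-cn^{a/12}}$ in absolute value. So $f_{n+1}-f_n$ converges at the asserted rate. Its limit is $\lim f_n/n=\vartheta h$. ∎

## 6. Smoothness of the entropy

Let $G^T(o,x)$ be the total weight of paths from $o$ to $x$ of length at most $T$. It can depend on exponentially many edges. Nevertheless, we have the following polynomial bound. Its proof uses the canonical decision tree from proofs of Håstad's switching lemma [H].

**Lemma 12.** *For each $k\ge1$ there is $C_k$ with the following property. Freeze any finite set of edges in arbitrary states, and let the others be independent Bernoulli($p$). Then for all $x\in\Gamma$, $T\ge1$, $t>0$ and $p\in I$,*
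$$
\Big|\frac{d^k}{dp^k}\mathrm E_p\,e^{-tG^T(o,x)}\Big|\le C_kT^{C_k}.
$$

*Proof.* All paths $\gamma$ in this proof go from $o$ to $x$ and have length at most $T$. Write $Z(\omega)=G^T_\omega(o,x)$ and $\Pi_\omega(\gamma)=w_\omega(\gamma)/Z(\omega)$, with $\Pi_\omega=0$ if $Z(\omega)=0$. The weight of $\gamma$ depends only on the set $E(\gamma)$ of edges incident to its vertices, and $|E(\gamma)|\le L:=D(T+1)$.

**Step 1: opening a few edges.** Put $q=2k(2k+1)$. We claim that for every set $B$ of at most $k$ edges,
$$
\sum_{\gamma:\,E(\gamma)\supset B}w_\omega(\gamma)\le L^q\sum_{\gamma:\,E(\gamma)\supset B}w_{\omega\cup B}(\gamma). \tag{15}
$$
Let $U$ be the set of endpoints of $B$. Cut $\gamma$ at its first visit to each vertex of $U$, giving at most $2k+1$ pieces. Follow each piece and, on reaching $u\in U$, skip to the last visit of that piece to $u$. The resulting path $\gamma'$ visits the same vertices of $U$ as $\gamma$, and makes at most $q$ visits to $U$.

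We recover $\gamma$ by inserting a closed path of length at most $T$ at each of these visits. The total weight of such closed paths at a vertex is at most $T+1$. So the preimages of $\gamma'$ have total weight at most
$$
(T+1)^qw_\omega(\gamma')\le L^qw_{\omega\cup B}(\gamma').
$$
This proves (15).

**Step 2: exponential clocks.** For a function $F$ of finitely many edges,
$$
\frac{d^k}{dp^k}\mathrm E_pF=k!\sum_{|A|=k}\mathrm E_p\nabla_AF,\qquad\nabla_AF(\omega)=\sum_{\sigma\in\{0,1\}^A}(-1)^{k-|\sigma|}F(\omega^\sigma). \tag{16}
$$
Here $A$ ranges over sets of unfrozen edges, $|\sigma|$ counts ones, and $\omega^\sigma$ equals $\sigma$ on $A$ and $\omega$ elsewhere.

A *clause* is a pair $(\gamma,\xi)$ with $\xi\in\{0,1\}^{E(\gamma)}$ and $w_\xi(\gamma)>0$. It *involves* the edges of $E(\gamma)$. Give each clause an independent exponential clock of rate $w_\xi(\gamma)$. Let $F(\omega)$ be the indicator that no clause agreeing with $\omega$ rings by time $t$. Its average over the clocks is $e^{-tZ(\omega)}$.

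Fix $A$, the clocks, and $\omega$ outside $A$. We compute $F(\omega^\sigma)$ by querying $\sigma$ in stages. Suppose $A_1,\dots,A_{j-1}\subset A$ have been queried. Let $\mathcal C_j$ be the set of clauses agreeing with $\omega$ outside $A$ and with the answers so far.

- If $\mathcal C_j$ is empty, or its earliest clause involves no unqueried edge of $A$, stop. The value $F(\omega^\sigma)$ is then determined.
- Otherwise query the set $A_j$ of unqueried edges of $A$ that this clause involves.

If no input $\sigma$ causes all of $A$ to be queried, then $\sigma\mapsto F(\omega^\sigma)$ is a polynomial of degree less than $k$, and $\nabla_AF=0$. In all cases $|\nabla_AF|\le2^k$. Consequently,
$$
|\nabla_Ae^{-tZ}|\le2^k\sum_\sigma\sum_{(A_1,\dots,A_m)}\Pr(\text{input }\sigma\text{ produces the queries }A_1,\dots,A_m). \tag{17}
$$
The inner sum is over ordered partitions of $A$ into nonempty sets, and the probability is over the clocks.

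**Step 3: the probability of a sequence of queries.** The sets $\mathcal C_j$ decrease. A query is made at stage $j$ only if all previously selected clauses have been contradicted, and so lie outside $\mathcal C_j$. Given those selections, memorylessness shows that the earliest clause of $\mathcal C_j$ is chosen with probability proportional to its rate.

Let $\omega_j$ equal $\sigma$ on $A_1\cup\dots\cup A_{j-1}$, be open on the rest of $A$, and equal $\omega$ outside $A$. The total rate of $\mathcal C_j$ is at least $Z(\omega_j)$. A clause producing the query $A_j$ has $E(\gamma)\supset A_j$. It also agrees with one of the at most $2^k$ configurations obtained from $\omega_j$ by closing part of $A_j$. By (15), the probability in (17) is at most
$$
\prod_{j=1}^m\Big(2^kL^q\,\Pi_{\omega_j}\big(E(\gamma)\supset A_j\big)\Big). \tag{18}
$$

**Step 4: summation.** Since $\nabla_Ae^{-tZ}$ does not depend on the edges of $A$,
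$$
\mathrm E_p|\nabla_Ae^{-tZ}|=p^{-k}\,\mathrm E_p\big[|\nabla_Ae^{-tZ}|;\ A\text{ open}\big].
$$
Fix $\omega$ and sum over open sets $A$. For such sets, $\omega_j$ depends only on $\omega$, on $A_1,\dots,A_{j-1}$, and on the values of $\sigma$ there. Also, for every configuration $\omega'$,
$$
\sum_{|B|=i}\Pi_{\omega'}(E(\gamma)\supset B)\le L^i.
$$
Fix the sizes of the $A_j$, in at most $2^k$ ways. Sum (18) first over $(A_m,\sigma|_{A_m})$, then over $(A_{m-1},\sigma|_{A_{m-1}})$, and so on. With (17), this gives
$$
\sum_{|A|=k}\mathrm E_p|\nabla_Ae^{-tZ}|\le p_0^{-k}\,4^k\,(2^kL^q)^k\,(2L)^k.
$$
Now apply (16). ∎

### Proof of part 2

For $n\ge2$, put $T=n^5$, $\epsilon=D^{-2n}$ and
$$
\varphi_n(v)=\int_\epsilon^{1/\epsilon}\frac{e^{-t}-e^{-tv}}t\,dt.
$$
Then $|\varphi_n(v)|\le Cn$ for all $v\ge0$. The same integral over $(0,\infty)$ equals $\log v$. Hence
$$
|\varphi_n(v)-\log v|\le(T+1+D^n)\epsilon\qquad(D^{-n}\le v\le T+1).
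$$
This range contains $G^T(o,X_n)$. Define the polynomial
$$
\tilde f_n(p)=-\mathbb E_p\big[\deg_\omega(o)\,\mathbf 1_{\{|K|\ge n\}}\,\varphi_n(G^T(o,X_n))\big].
$$

*Approximation.* Since $G^T\ge P^n_\omega$ and $\log u\le u-1$, Corollary 3(c) gives
$$
0\le\mathbb Q_p\Big[\log\frac{G(o,X_n)}{G^T(o,X_n)}\Big]\le D\sum_{t>T}\mathbb P_p(|K|=\infty,\ |X_t|\le n)\le Ce^{-cn}.
$$
Finite clusters contribute at most $Cne^{-cn}$ to $|\tilde f_n|$, by Lemma 1. So $\sup_I|\tilde f_n-f_n|\le Ce^{-cn}$. By Proposition 8, the polynomials $g_n=\tilde f_{n+1}-\tilde f_n$ satisfy
$$
\sup_I|g_n-\vartheta h|\le Ce^{-cn^{a'}}. \tag{19}
$$

*Derivative bounds.* Reveal $X_0,\dots,X_n$ and all edges incident to them. Also explore $K$ in a fixed order until it is exhausted or $n$ vertices have been found. Let $\mathfrak t$ be the resulting record. It determines $\deg_\omega(o)$, $X_n$ and $\mathbf 1_{\{|K|\ge n\}}$. Given $\mathfrak t$, the unrevealed edges are independent Bernoulli($p$).

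There are finitely many records, and the probability $\pi_{\mathfrak t}(p)$ of each is a polynomial of degree at most $3Dn$. Every signed sum $\sum_{\mathfrak t}\pm\pi_{\mathfrak t}$ is bounded by $1$ on $[0,1]$. Markov's polynomial inequality $\|q'\|_{[0,1]}\le2(\deg q)^2\|q\|_{[0,1]}$ therefore gives
$$
\sum_{\mathfrak t}|\pi_{\mathfrak t}^{(j)}(p)|\le\big(2(3Dn)^2\big)^j.
$$

The conditional expectation of $\varphi_n(G^T(o,X_n))$ given $\mathfrak t$ is bounded by $Cn$. By Lemma 12, integrated against $dt/t$, its $j$-th derivative on $I$ is bounded by $C_jn^{C_j}$. Leibniz's rule now gives, for every $k$,
$$
\sup_I|g_n^{(k)}|\le C_kn^{C_k}. \tag{20}
$$

*Interpolation.* The Landau–Kolmogorov inequality for the supremum norm on $I$ states that
$$
\|u^{(k)}\|\le C_k\big(\|u\|+\|u\|^{1/2}\|u^{(2k)}\|^{1/2}\big).
$$
Apply it to $u=g_{n+1}-g_n$. By (19) and (20), the right side is summable in $n$ for every $k$. Thus $g_n$ converges in every $C^k(I)$, and $\vartheta h\in C^\infty(I)$.

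By §4, both $\vartheta$ and $\ell$ are positive and analytic on $I$. So $h$ and $h/(\varepsilon\ell)$ are $C^\infty$ on $I$. As $p_0>p_c$ was arbitrary, part 2 follows. ∎

## 7. The critical point

We prove part 3. Constants in this section depend only on the graph.

Naor, Peres, Schramm and Sheffield [NPSS] proved that hyperbolic groups have Markov type $2$. That is, every stationary reversible Markov chain $(Y_t)$ on a finite subset of $\Gamma$ satisfies
$$
\mathbb E\,d(Y_0,Y_t)^2\le Ct\,\mathbb E\,d(Y_0,Y_1)^2.
$$

Let $q<p_c<p$. Obtain $\omega'$ from $\omega$ by retaining each open edge independently with probability $q/p$. All clusters of $\omega'$ are finite. Let $Y$ start at $o$ and attempt simple random walk steps in $\omega$, staying put when the chosen edge is not in $\omega'$. On each $\omega'$-cluster, this chain is reversible for $\deg_\omega$.

By the mass-transport principle [LP, Chapter 8], $\mathbb Q_p[d(Y_0,Y_t)]$ is unchanged if the starting point is resampled from its $\omega'$-cluster in proportion to $\deg_\omega$. Hence $\mathbb Q_p[|Y_t|]\le C\sqrt t\,\vartheta(p)$.

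Couple $X$ and $Y$ until $X$ first uses an edge outside $\omega'$. Given $\omega$ and $X$, this happens by time $t$ with probability at most $t(1-q/p)$. By stationarity and subadditivity,
$$
\ell(p)\le\frac{\mathbb Q_p[|X_t|]}{t\,\vartheta(p)}\le\frac C{\sqrt t}+t\Big(1-\frac qp\Big).
$$
Let $q\uparrow p_c$ and take $t=\lceil(p-p_c)^{-2/3}\rceil$. This gives $\ell(p)\le C(p-p_c)^{1/3}$.

Finally, $|B(o,r)|\le D^{r+1}$ and the almost sure limits defining $\ell$ and $h$ imply $h(p)\le\ell(p)\log D$. This completes the proof of the theorem. ∎
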